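\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem{exam}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pr}{pr}
\newcommand*{\qede}{\null\nobreak\hfill\ensuremath{\square}}

\title[Reduction of the Jacobi inversion problem]{Reduction of the Jacobi inversion problem\\
to $(n,s)$-curves and other coverings of the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how far a solution of the Jacobi inversion problem on $(n,s)$-curves can be
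transferred to other curves by reduction of abelian integrals. We prove that a
$g$-dimensional isogeny factor of the Jacobian of an $(n,s)$-curve, degenerate or not, has at most
$2g+n-3$ moduli, whatever $s$ is. For cyclic curves the bound is $2g-1$, whatever $n$ is.
Both bounds are exact. So the problem on a generic curve of genus $g$ reduces to a possibly
degenerate $(n,s)$-curve if and only if $n\geqslant g$, and for $g\geqslant 3$ it reduces to no cyclic curve.
These results follow from one inequality for Galois coverings of the line, which involves
neither the degree, nor the genus, nor the number of branch points of a covering.
\end{abstract}

\maketitle

\section{Introduction}
The Jacobi inversion problem asks for the divisor with a prescribed Abel image.
On hyperelliptic curves the answer in terms of Kleinian $\wp$ functions is classical
\cite[Art.\;216]{baker}. Inversion formulas on the cyclic curves $y^n=F(x)$ were obtained in \cite{mp}.
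Bernatska and Leykin \cite{bl} gave a solution on all non-degenerate $(n,s)$-curves of \cite{bel},
and wrote it out for $n=3$, $4$, $5$. For telescopic curves and general Weierstrass curves
see \cite{ayano,km,kmp}.

In \cite{bl} the $(n,s)$-curves are meant to represent all plane curves.
Every curve does have a model of this form, but the model is usually singular,
and $n$ grows with the genus. There is, however, a wider way of transferring a solution than
a birational map, namely the reduction of abelian integrals \cite{krazer}. One takes an auxiliary
curve of higher genus, and restricts its $\wp$ functions to a linear subspace.
A count of parameters puts no limit on this method, because the genus of the auxiliary curve
is arbitrary. So one may ask whether the pentagonal formulas of \cite{bl}, or
the formulas for cyclic curves of all degrees, already solve the problem on every curve.

For hyperelliptic auxiliary curves the answer is known. Pirola \cite{pirola} proved that a very general
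abelian variety of dimension $g\geqslant 3$ contains no hyperelliptic curve.
Naranjo and Pirola \cite{np} showed that quotients of hyperelliptic Jacobians have at most $2g-1$ moduli,
and asked about coverings of higher degree. Lower bounds on the gonality of curves in a very general
abelian variety are given in \cite{voisin,martin}, and their genus is studied in \cite{tsim}.
Bounds of this kind do not restrict classes of unbounded degree, such as cyclic curves.
Factors of the Jacobians of $y^n=F(x)$ with a fixed $F$ are considered in \cite{ou}.

Our main result is the following. Suppose that a $g$-dimensional abelian variety $A$ with $\End A=\mathbb{Z}$
occurs in the Jacobian of a Galois covering of the line, in the part attached to an irreducible
representation of dimension $r$. Let $m$ be the dimension of the subspace fixed
by one of the local monodromies. Then the number of moduli of $A$ does not exceed
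\begin{equation}\label{Main}
2g+r+m-2.
\end{equation}
When $A$ fills the whole of that part, \eqref{Main} is Riemann's count of branch points.
We show that it remains true when $A$ is an arbitrarily small factor.
This gives the exact bounds $2g+n-3$ for $(n,s)$-curves and $2g-1$ for all abelian coverings,
with no condition on endomorphisms.

The proof uses deformations which preserve the periods of a pair of differentials.
It combines Mumford's idea of taking traces of $2$-forms \cite{mumford}, which also underlies
\cite{voisin,martin}, with a generic form of the Ax--Schanuel theorem for connections \cite{bcfn}.
We prove that form directly. A similar use of the Ax--Schanuel theorem, for Lagrangian fibrations,
is made in \cite{bakker}.

One question is not settled here. We do not know whether a generic curve of genus $g\geqslant 3$
admits a reduction to a \emph{non-degenerate} non-cyclic $(n,s)$-curve with $n\geqslant g$.

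Section 2 fixes the notions of reduction and of the number of moduli.
The general inequality is proved in section 3. It is applied to $(n,s)$-curves in section 4,
to cyclic curves in section 5, and to coverings with an arbitrary group in section 6.

\section{Preliminaries}
All varieties are complex unless another field is named.

\subsection{$(n,s)$-Curves}\label{ss:ns}
Let $2\leqslant n<s$ be co-prime. An $(n,s)$-curve $C_\lambda$ is given by
\begin{equation}\label{nsCurve}
-y^n+x^s+\sum_{j=0}^{n-2}\sum_{i=0}^{s-2}\lambda_{ns-in-js}\,y^jx^i=0,
\qquad \lambda_{k}=0\ \text{ for } k\leqslant 0.
\end{equation}
It is non-degenerate if the affine curve is smooth. We allow degenerate curves,
and $\Jac C_\lambda$ always means the Jacobian of the smooth projective model.
The curve is irreducible, and $x$ is a covering of degree $n$ totally ramified at infinity.

Conversely, suppose that $n$ and $s$ are non-gaps at a point of a curve $\Gamma$.
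Functions $x$, $y$ with poles of these orders at that point, and no other poles, generate the function field of $\Gamma$.
After a scaling and Tschirnhaus substitutions they satisfy an equation \eqref{nsCurve}.

\subsection{Reduction}
We call a non-zero abelian variety $A$ a \emph{factor} of $J$ if there exists a surjective homomorphism $J\to A$.
Equivalently, $A$ is isogenous to an abelian subvariety of $J$.

\begin{defin}
The Jacobi inversion problem on a curve $\Gamma$ \emph{reduces} to a curve $C$
if $\Jac\Gamma$ is a factor of $\Jac C$.
\end{defin}

This says that, for some affine map $L$, the solution on $\Gamma$ at $u$ is algebraic
over the abelian functions of $C$ taken at $L(u)$. Indeed, the Zariski closure of the points $(u,L(u))$
in $\Jac\Gamma\times\Jac C$ is a coset of an abelian subvariety which maps onto $\Jac\Gamma$.
The algebraic dependence means that this subvariety maps to $\Jac C$ with a finite kernel.

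\subsection{Number of moduli}
Let $\mu(A)$ be the least transcendence degree over $\Q$ of a field of definition of $A$.
It equals the dimension of the $\overline{\Q}$-Zariski closure of the point which $A$,
with any polarization, defines in the moduli space. A very general member of an $N$-dimensional subvariety
of the moduli space has $\mu\geqslant N$. Thus, a bound on $\mu$ is also a bound on dimensions of families.

We call a curve of genus $g\geqslant 2$, or a principally polarized abelian variety, \emph{generic}
if its moduli point is generic over $\overline{\Q}$. Then $\mu=3g-3$ for the Jacobian of the curve,
$\mu=\frac12 g(g+1)$ for the abelian variety, and $\End=\mathbb{Z}$ in both cases.

\subsection{Coverings and representations}
Let $Y\to\PP^1$ be a connected Galois covering with a group $G$, and $\rho$ a representation of $G$
in a complex space $E$. We put
\begin{equation*}
H(E)=\{c\in H^1(Y,\C)\otimes E \mid \gamma^*c=\rho(\gamma)c,\ \gamma\in G\}.
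\end{equation*}
Its $(1,0)$-part consists of the equivariant $E$-valued differentials of the first kind.
For the trivial representation $H(E)=0$.
With a non-trivial irreducible $E$ we associate the numbers
\begin{equation*}
r=\dim E,\qquad m=\min_{P\in Y}\dim E^{G_P},
\end{equation*}
where $G_P$ is the stabilizer of $P$. The stabilizers generate $G$, and so $m\leqslant r-1$.

A homomorphism $h\colon\Jac Y\to A$ and a vector $e\in E$ define the map
\begin{equation}\label{iota}
H^1(A,\C)\to H(E),\qquad c\mapsto\sum_{\gamma\in G}\gamma^*h^*c\otimes\rho(\gamma)^{-1}e.
\end{equation}
We say that $A$ \emph{occurs in} $E$ if one of the maps \eqref{iota} is not zero.
Every factor of $\Jac Y$ occurs in some non-trivial irreducible representation.

\subsection{Families}\label{ss:fam}
By a family of coverings we mean a smooth projective family of connected curves $\cY\to T$ over a smooth irreducible
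variety, with a faithful fibrewise action of $G$ and $\cY/G=\PP^1\times T$.
The spaces $H(E)$ form a local system on $T$, with the Gauss--Manin connection $\nabla$.

A \emph{subvariation} $V\subset H(E)$ is a local subsystem such that $V_t=V_t^{1,0}\oplus V_t^{0,1}$ for all $t$.
The connection has regular singularities, so $V$ and $V^{1,0}$ define algebraic subbundles
of the de Rham cohomology \cite{del1}.
Every subvariation is a direct summand, as one sees by taking the orthogonal complement for the flat Hermitian
intersection form. The connection induces the differential of the period map
\begin{equation*}
\kappa_V\colon T_tT\to\Hom(V_t^{1,0},V_t^{0,1}).
\end{equation*}
We denote by $\rank\kappa_V$ its rank at a general point.

We use three standard results.
\begin{itemize}
\item The theorem of the fixed part \cite[4.1.2]{del2}. In the cohomology of a smooth projective family over a smooth
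connected variety, the monodromy invariants form a Hodge substructure which does not depend on the point of the base.
\item Rosenlicht's theorem \cite{ros}. An action of an algebraic group on an irreducible variety has a geometric quotient
on some invariant dense open subset.
\item Generic triviality \cite[5.1]{verdier}. A dominant morphism of varieties is a topologically locally trivial
fibration over a dense Zariski open subset of the target.
\end{itemize}

\begin{exam}[\textbf{Riemann's count}]\label{E:Riemann}
Let the local monodromy in $E$ be non-trivial at $b$ points, with fixed subspaces of dimensions $m_1$, \ldots, $m_b$.
The Euler characteristic gives
\begin{equation*}
\dim H(E)=\sum_{i=1}^b(r-m_i)-2r\geqslant (b-1)+(r-m)-2r.
\end{equation*}
Hence the number $b-3$ of parameters is at most $\dim H(E)+r+m-2$.
This argument gives no comparable bound for a proper subvariation $V$, since $b$ is not bounded in terms of $\dim V$.
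\end{exam}

\section{Counting moduli of a factor}

\begin{theo}\label{T1}
Let $\cY\to T$ be a family of coverings, and $E$ a non-trivial irreducible representation of $G$.
Then every subvariation $V\subset H(E)$ with $\kappa_V\neq 0$ satisfies
\begin{equation}\label{Ineq}
\rank\kappa_V\leqslant\dim V+r+m-2.
\end{equation}
\end{theo}

\begin{theo}\label{T2}
Let $A$ be a $g$-dimensional factor of $\Jac Y$ with $\mu(A)>0$. Let $E_1$, \ldots, $E_k$ be non-trivial irreducible
representations of $G$ with the numbers $r_j$, $m_j$. Suppose that maps of the form \eqref{iota}
give an embedding $H^1(A,\C)\to\bigoplus_j H(E_j)$. Then for some non-empty $J\subset\{1,\dots,k\}$
\begin{equation}\label{IneqA}
\mu(A)\leqslant 2g+\sum_{j\in J}(r_j+m_j-2).
\end{equation}
\end{theo}

We begin with a statement of the Ax--Schanuel type, cf.\ \cite{bcfn}.
Let $M$ be a smooth irreducible variety, $S$ a finite dimensional vector space, and
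\begin{equation}\label{Ext}
0\to S\otimes\mathcal{O}_M\to\cW\to\cV\to 0
\end{equation}
an exact sequence of algebraic vector bundles with flat connections, the first connection being trivial.
Let $w$ be an algebraic section of $\cW$, and $v$ its image in $\cV$. For $z\in M$ put
\begin{equation*}
K_z=\ker(\nabla w\colon T_zM\to\cW_z),\qquad \Lambda_z=S\cap\nabla w(T_zM).
\end{equation*}
We regard linear maps $\delta\colon\cV_z\to S$ as endomorphisms of $\cW_z$.
Let $\Delta_z$ be the set of those $\delta$ for which $1+\delta$ belongs to the monodromy group of $\cW$.

\begin{lem}\label{L1}
There exist a dense Zariski open $M^\circ\subset M$ and a smooth morphism $\beta\colon M^\circ\to B$,
topologically locally trivial and with connected fibres, such that for all $z\in M^\circ$
\begin{enumerate}
\item[(a)] $K_z$ is tangent to the fibre of $\beta$;
\item[(b)] the subspace $\Lambda_z\subset S$ depends only on $\beta(z)$;
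\item[(c)] $\delta(\nabla_\eta v)\in\Lambda_z$ for all $\delta\in\Delta_z$ and all $\eta\in T_zM$ tangent to the fibre of $\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
Passing to a dense Zariski open subset does not change the monodromy group.
So we assume that $\nabla w$ and $\nabla v$ have constant ranks.

Fix a space $W\supset S$ of dimension $\rank\cW$. Let $\mathcal{G}$ be the connected group of linear automorphisms
of $W$ identical on $S$. Let $F\to M$ be the principal $\mathcal{G}$-bundle of isomorphisms $\cW_z\to W$ identical on $S$.
A frame $f\in F_z$, extended flatly, turns $w$ into a holomorphic map $D$ of constant rank from the universal
covering $\widetilde M$ to $W$. A small neighbourhood of $z$ is mapped onto a germ of a submanifold $N_f\subset W$
at $D(z)$.

Let $j_k(f)$ be the $k$-jet of this pointed germ. It is expressed algebraically through the covariant
derivatives of $w$ at $z$ of orders up to $k$. Thus, $j_k$ is a $\mathcal{G}$-equivariant morphism from $F$ to the variety
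of $k$-jets of submanifolds of $W$. Let $Z_k$ be the closure of its image, which is irreducible.

The rational $\mathcal{G}$-invariant functions on all $Z_k$ pull back to rational functions on $M$.
Let $R$ be the algebraic closure in $\C(M)$ of the field they generate.
As a subfield of $\C(M)$, it is finitely generated. So $R=\C(B)$ for a rational map $\beta\colon M\dashrightarrow B$
with an irreducible general fibre. After shrinking $M$ and $B$, the map $\beta$ is a smooth morphism and a locally trivial fibration.

The germ $N_f$ does not change when $z$ moves along a fibre of $D$ and $f$ is transported flatly.
Hence the differentials of functions from $R$ vanish on $K_z$, which is~(a).
The subspace $\Lambda_z=S\cap T_{D(z)}N_f$ is a $\mathcal{G}$-invariant function of $j_1(f)$, which gives~(b).

We turn to (c). By Rosenlicht's theorem and generic smoothness, $Z_k$ has a smooth invariant dense open subset $Z_k'$
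with a smooth quotient map, whose fibres are the orbits. By continuity, it suffices to prove (c) at a very general $z$.
Then $j_k(f)\in Z_k'$ for all $k$.

Let $\eta$ be tangent to the fibre of $\beta$. The derivative of $j_k$ along the horizontal lift of $\eta$
is annihilated by the quotient map. So it is produced by some $X\in\operatorname{Lie}\mathcal{G}$.
Such $X$ form a non-empty affine subspace of $\operatorname{Lie}\mathcal{G}$, and these subspaces decrease with $k$.
Therefore one $X$ serves for all $k$.

Horizontal motion only shifts the marked point along the fixed manifold $N_f$. Thus, $XD(z)=\rmd D(\eta)$,
and the component of the linear vector field $X$ normal to $N_f$ vanishes at $D(z)$ to every order.
So $X$ is tangent to $N_f$. By analytic continuation,
\begin{equation}\label{Tang}
XD(\tilde z)\in\operatorname{im}\rmd D_{\tilde z}\qquad\text{for all }\tilde z\in\widetilde M.
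\end{equation}

Let $\delta\in\Delta_z$. Some deck transformation of $\widetilde M$ replaces $D$ with $(1+\delta)D$.
Hence \eqref{Tang} also holds for $(1+\delta)^{-1}X(1+\delta)$. The latter equals $X-\delta X$,
because $\delta^2=0$ and $X$ vanishes on $S$. Subtracting, we see that $\delta XD(z)=\delta(\nabla_\eta v)$
lies in the image of $\rmd D_z$. It also lies in $S$, and (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $d=\dim V$. Since $\kappa_V\neq0$, both $V^{1,0}$ and $V^{0,1}$ are non-zero.
An invariant Hermitian form identifies $\overline E$ with $E^*$, so the complex conjugate $\overline V$
is a subvariation of $H(E^*)$. Put
\begin{equation*}
S=E\oplus E^*,\qquad \cV=V\oplus\overline V\subset H(S).
\end{equation*}
The space $S$ carries the standard $G$-invariant symplectic form, and $S^G=0$.

\emph{Step 1: the abelian integral.}
Let $M$ be the variety of all
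\begin{equation*}
z=(t,P,\varphi,\psi),\qquad P\in Y_t\ \text{unramified},\quad \varphi\in V_t^{1,0},\quad \psi\in(\overline V_t)^{1,0}.
\end{equation*}
It is smooth and irreducible, and $\dim M=\dim T+d+1$.
We write $\omega=(\varphi,\psi)$, which is an equivariant $S$-valued differential on $Y_t$.

Consider the equivariant part of the relative cohomology $H^1(Y_t,GP;\C)\otimes S$.
It is an extension of $H(S)$ by the space of equivariant functions $GP\to S$, and evaluation at $P$ identifies this space with $S$.
Let $\cW_z$ be the preimage of $\cV_t$. With the Gauss--Manin connection we obtain a sequence \eqref{Ext}.
The relative class of $\omega$ is an algebraic section $w$. Its flat coordinates are the class $v$ of $\omega$ and the integral
\begin{equation}\label{Int}
I(z)=\frac1{|G|}\sum_{\gamma\in G}\int_{\gamma P}^{P}\omega\ \in S.
\end{equation}

Let $P$ run along a closed path $c$ in $Y_t$. The paths in \eqref{Int} change by $c-\gamma c$.
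Since $S^G=0$, the integral changes by $\oint_c\omega$, and the same holds for any class in $\cW_z$.
So $\Delta_z$ contains all the period maps
\begin{equation}\label{Per}
\textstyle\oint_c\colon\cV_t\to S,\qquad c\in H_1(Y_t,\mathbb{Z}).
\end{equation}
We take $\beta\colon M^\circ\to B$ from Lemma~\ref{L1}, applied to the open set where $\nabla v$ has
maximal rank, $\varphi\neq0$, $\psi\neq0$, and $\omega(P)\neq0$.

\emph{Step 2: on $M^\circ$ we have}
\begin{equation}\label{Iso}
\dim\Lambda_z\leqslant r+m<\dim S.
\end{equation}
The triples $(t,\varphi,\psi)$ close to the given one and having the same periods form a complex manifold $\cL$,
by the constant rank theorem. Let $\cY_\cL\to\cL$ be the induced family of compact curves.
The kernel of $\nabla v$ at $z$ is the tangent space of $\cY_\cL$.

On $\cY_\cL$ the branches of \eqref{Int} differ by constants.
So $\rmd I$ is a single-valued holomorphic $S$-valued $1$-form on the whole of $\cY_\cL$, including the ramification points.
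It is equivariant, as seen from \eqref{Int}, and $\Lambda_z$ is its image at $z$.

Let $\Omega$ be the pull-back of the symplectic form of $S$ by $\rmd I$. This holomorphic $2$-form is $G$-invariant,
and therefore descends to a holomorphic form on $\PP^1\times\cL$. Every such form comes from $\cL$.
So $\Omega$ is the pull-back of a $2$-form $\Omega_0$ on $\cL$.

Choose a point of $Y_t$ whose stabilizer $G_0$ satisfies $\dim E^{G_0}=m$. It extends to a local section of $\cY_\cL\to\cL$
fixed by $G_0$. By equivariance, the restriction of $\rmd I$ to this section takes values in $S^{G_0}$, which has dimension $2m$.
The restriction of $\Omega$ to the section is $\Omega_0$. Hence $\Omega_0$, and with it $\Omega$, has rank at most $2m$.

Thus, the symplectic form restricted to $\Lambda_z$ has rank at most $2m$. On the other hand, this rank is at least
$\dim\Lambda_z-\dim\Lambda_z^\perp=2\dim\Lambda_z-2r$. This proves \eqref{Iso}.

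\emph{Step 3: a class which is constant on the fibres of $\beta$.}
Let $S_z$ be the largest $G$-invariant subspace of $\Lambda_z$.
It is constant on the fibres of $\beta$ by Lemma~\ref{L1}(b), and $S_z\neq S$ by \eqref{Iso}.

Let $\eta$ be tangent to a fibre. By Lemma~\ref{L1}(c) and \eqref{Per}, all periods of the class $\nabla_\eta v$ lie in $\Lambda_z$.
This class is equivariant, so its periods span a $G$-invariant subspace. Hence they lie in $S_z$.
Take a linear form $\ell\neq0$ on $S$ vanishing on $S_z$. Then the scalar class $\ell(\omega)\in H^1(Y_t,\C)$ is
single-valued and flat on the fibre through $z$.

Let $H^{\rm fix}\subset H^1(Y_t,\C)$ be the subspace of invariants of the fundamental group of that fibre.
We have shown that
\begin{equation}\label{Fix}
\text{for every } z\in M^\circ \text{ there exists } \ell\neq0 \text{ such that } \ell(\omega)\in H^{\rm fix}.
\end{equation}

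The fundamental group of a fibre has a normal image in $\pi_1(M^\circ)$, and $\pi_1(M^\circ)$ maps onto $\pi_1(T)$.
Therefore $H^{\rm fix}$ is a local subsystem defined on $T$. In particular, it does not depend on $P$, $\varphi$, $\psi$.
It is rational and $G$-invariant. By the theorem of the fixed part it is a subvariation over the image of $M^\circ$,
and its Hodge structure is constant along the fibres of $\beta$.

Let $\pr$ be the projection onto the orthogonal complement of $H^{\rm fix}$.
It is real and flat, and commutes with $G$ and with the Hodge decomposition. It acts on $H(E)$ and $H(E^*)$ as well.

\emph{Step 4: if $\xi\in T_tT$ is the image of a vector from $K_z$, then $\kappa_V(\xi)=0$.}
Write $\kappa(\xi)$ for the differential of the period map of the whole $H(E)$.
By Lemma~\ref{L1}(a) it vanishes on the fixed part. So we need to show that it annihilates $\pr V_t^{1,0}$.
This is clear if $\pr V_t^{1,0}=0$ or $\pr V_t^{0,1}=0$.

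Otherwise, take a general pair $(\varphi',\psi')$ over the same $t$. It belongs to a point of $M^\circ$,
and both $\pr\varphi'$ and $\pr\psi'$ are non-zero. Since $E$ is irreducible, the $r$ scalar components of $\pr\varphi'$
are linearly independent and span an irreducible $G$-module. The same is true for $\pr\psi'$.
By \eqref{Fix} the $2r$ components together are dependent, and so the two modules coincide.

Now fix $\psi'$ and vary $\varphi'$. All $\pr\varphi'$ have their components in one irreducible module.
By Schur's lemma $\dim\pr V_t^{1,0}=1$. For a general $z$ this line is spanned by $\pr\varphi$.
A vector from $K_z$ preserves the class of $\varphi$, and so $\kappa(\xi)\varphi=0$.
Hence $\kappa(\xi)\pr\varphi=0$. This proves the assertion for a general $z$, which is all we use.

\emph{Step 5: the count.}
The cup product and the pairing of $E$ with $E^*$ give a flat non-degenerate pairing $Q$ between $V$ and $\overline V$.
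It vanishes on pairs of holomorphic differentials. By differentiation,
\begin{equation*}
Q\big(\kappa_V(\xi)\varphi,\psi\big)+Q\big(\varphi,\kappa_{\overline V}(\xi)\psi\big)=0,\qquad \xi\in T_tT.
\end{equation*}
This is a non-trivial linear condition on the image of $\nabla v$ in $\cV_t/\cV_t^{1,0}$. So $\rank\nabla v\leqslant 2d-1$.
Since $\rank\nabla w=\rank\nabla v+\dim\Lambda_z$, we find from \eqref{Iso}
\begin{equation*}
\dim K_z\geqslant(\dim T+d+1)-(2d-1)-(r+m)=\dim T-(d+r+m-2).
\end{equation*}

Finally, $K_z$ embeds into $T_tT$. Indeed, a vector from $K_z$ which fixes $t$ also fixes $\varphi$ and $\psi$.
It is then tangent to $Y_t$, where $\rmd I=\omega(P)\neq0$.
By Step 4 the image of $K_z$ lies in $\ker\kappa_V$, and \eqref{Ineq} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The covering, the polarized variety $A$, and the homomorphisms in \eqref{iota} are defined over a finitely generated
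extension of $\overline{\Q}$. We spread them out over a smooth irreducible $\overline{\Q}$-variety $T$.
The image of $T$ in the moduli space of abelian varieties has dimension $\mu(A)$.
So the variation $H$ formed by the spaces $H^1(A_t,\C)$ satisfies $\rank\kappa_H=\mu(A)$.

The maps $H\to H(E_j)$ are flat and preserve the Hodge decomposition. Let $H_j$ be the common kernel of the first $j$ of them,
so that $H_0=H$ and $H_k=0$. Let $V_j$ be the orthogonal complement of $H_j$ in $H_{j-1}$.
Then $H=\bigoplus V_j$, and $V_j$ embeds into $H(E_j)$ as a subvariation.

Let $J$ be the set of $j$ with $\kappa_{V_j}\neq0$. It is not empty, since $\mu(A)>0$. By Theorem~\ref{T1},
\begin{equation*}
\mu(A)\leqslant\sum_{j\in J}\rank\kappa_{V_j}\leqslant\sum_{j\in J}(\dim V_j+r_j+m_j-2).
\end{equation*}
Since $\sum_j\dim V_j=2g$, we obtain \eqref{IneqA}.
\end{proof}

\section{Reduction to $(n,s)$-curves}

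\begin{theo}[$(n,s)$-Curves]\label{T:ns}
Let $A$ be a $g$-dimensional factor of the Jacobian of an $(n,s)$-curve, degenerate or not. Then
\begin{equation}\label{nsBound}
\mu(A)\leqslant 2g+n-3.
\end{equation}
For every $g\geqslant n$ the equality is attained with a suitable $s$.
\end{theo}

\begin{theo}[Generic curves]\label{T:gen}
Let $g\geqslant2$ and $n\geqslant 2$. The Jacobi inversion problem on a generic curve of genus $g$ reduces to a possibly
degenerate $(n,s)$-curve, for some $s$, if and only if $n\geqslant g$.
\end{theo}

\subsection{Proof of Theorem~\ref{T:ns} ($(n,s)$-Curves)}
We may assume $\mu(A)>0$. Let $Y$ be the Galois closure of $x\colon C_\lambda\to\PP^1$, and $C_\lambda=Y/G_1$.
Decompose the permutation representation as
\begin{equation*}
\C[G/G_1]=\C\oplus E_1\oplus\dots\oplus E_k,\qquad r_1+\dots+r_k=n-1.
\end{equation*}
The local monodromy at infinity is an $n$-cycle, and fixes only the first summand. Thus, $m_j=0$ for all $j$.

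Let $h$ be the composition $\Jac Y\to\Jac C_\lambda\to A$, and $e$ the basis vector of the coset $G_1$.
The coefficient of $e$ in \eqref{iota} is $|G_1|\,h^*c$, and so this map is injective.
Its component in the trivial summand is zero. Now Theorem~\ref{T2} gives
\begin{equation*}
\mu(A)\leqslant 2g+\sum_{j\in J}(r_j-2)\leqslant 2g+(n-1)-2.
\end{equation*}

For $2\leqslant n\leqslant g$, the curves of genus $g$ having a point with the first non-gap $n$ form a locus of dimension
$2g+n-3$ in the moduli space \cite{arb}. They have models \eqref{nsCurve}, see subsection~\ref{ss:ns}.
By the Torelli theorem the Jacobian of a very general one gives the equality. $\qede$

\subsection{Proof of Theorem~\ref{T:gen} (Generic curves)}
If a reduction exists, then $3g-3\leqslant 2g+n-3$, that is $n\geqslant g$.
Conversely, $g$ is a non-gap at a Weierstrass point of a generic curve, and every $n>g$ is a non-gap at an ordinary point.
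So for $n\geqslant g$ the curve itself has a model \eqref{nsCurve}. $\qede$

\subsection{Example: trigonal, tetragonal and pentagonal curves}
For $n=3$, $4$, $5$ the bound \eqref{nsBound} equals $2g$, $2g+1$, $2g+2$, respectively.
Hence the explicit solutions written out in \cite{bl} cannot be transferred to a generic curve of genus
$g\geqslant6$, however large $s$ is taken. Nor do they give the abelian functions of a generic abelian variety of dimension
$g\geqslant5$, since the latter requires
\begin{equation*}
n\geqslant\tfrac12(g^2-3g+6).
\end{equation*}
Every additional sheet brings new functions. Indeed, on a very general curve of genus $g\geqslant n$ having a point with the
first non-gap $n$, the problem reduces to no $(n',s')$-curve with $n'<n$.

\section{Reduction to cyclic curves}
By an abelian covering we mean a Galois covering of $\PP^1$ with an abelian group.
This includes all irreducible curves $y^n=\prod_i(x-a_i)^{k_i}$, and components of their fibre products over the $x$-line.

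\begin{theo}[Abelian coverings]\label{T:ab}
Let $A$ be a $g$-dimensional factor of the Jacobian of an abelian covering of any degree. Then
\begin{equation*}
\mu(A)\leqslant 2g-1,
\end{equation*}
and this bound is attained for every $g$. In particular, the Jacobi inversion problem on a generic curve of genus
$g\geqslant3$ reduces to no abelian covering.
\end{theo}

A non-degenerate $(n,s)$-curve of genus $g$ has at most $2g-1$ moduli, so this bound does not apply to it directly.
Nevertheless, the solution of \cite{bl} cannot in general be recovered from cyclic curves.

\begin{theo}[Generic $(n,s)$-curves]\label{T:new}
Let $n\geqslant3$, $s\geqslant5$, and let the parameters $\lambda_k$, $k>0$, of \eqref{nsCurve} be algebraically independent over $\Q$.
Then the Jacobi inversion problem on $C_\lambda$ reduces to no abelian covering.
\end{theo}

\subsection{Proof of Theorem~\ref{T:ab} (Abelian coverings)}
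Let $E_j$ run over the non-trivial characters of $G$, so that $r_j=1$ and $m_j=0$.
The maps \eqref{iota} with $e=1$ are, up to a constant factor, the projections of $h^*c$ to the eigenspaces of $G$.
Together they are injective. Every term of the sum in \eqref{IneqA} equals $-1$, and the bound follows.

Very general hyperelliptic (for $g=1$, elliptic) curves attain it. Finally, $3g-3>2g-1$ for $g\geqslant3$. $\qede$

\subsection{Proof of Theorem~\ref{T:new} (Generic $(n,s)$-curves)}
Let $\Gamma$ be a generic curve of genus $3$. Its gap sequence is $\{1,2,3\}$ at an ordinary point,
and $\{1,2,4\}$ at a Weierstrass point. At one of these points both $n$ and $s$ are non-gaps.
So $\Gamma$ is the smooth model of a degenerate $(n,s)$-curve $C_{\lambda^0}$.

Suppose that $\Jac C_\lambda$ is a factor of $\Jac Y$ for an abelian covering $Y$ with a group $G$.
We spread this out over a variety $T$, which dominates the space of parameters by the assumption on $\lambda$.
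Choose a smooth punctured curve mapping to $T$ such that $\lambda$ tends to $\lambda^0$ at the puncture.
After a finite base change both families of curves have stable reductions there, and the action of $G$ extends to the
stable limit $Y_0$ of the coverings.

The surjection of Jacobians has a section up to isogeny, and both maps extend to the N\'eron models.
So it induces a surjection between the abelian parts of the special fibres.
The abelian part for the $(n,s)$-curves has $\Jac\Gamma$ as a factor.
The abelian part for the coverings is the product of the Jacobians of the normalized components of $Y_0$.
Since $\Jac\Gamma$ is simple, it is a factor of the Jacobian of one such component $Y'$.

The curve $Y_0/G$ has arithmetic genus zero. So the quotient of $Y'$ by its stabilizer in $G$ is rational, and $Y'$
is an abelian covering. This contradicts Theorem~\ref{T:ab}. $\qede$

\section{Reduction to coverings with an arbitrary group}

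\begin{theo}[Arbitrary coverings]\label{T:any}
Let a $g$-dimensional abelian variety $A$ with $\End A=\mathbb{Z}$ occur in an irreducible representation $E$
for some Galois covering of $\PP^1$. Then
\begin{equation}\label{AnyBound}
\mu(A)\leqslant 2g+r+m-2\leqslant 2g+2r-3.
\end{equation}
In particular, $r\geqslant\frac12 g$ for the Jacobian of a generic curve, and $r\geqslant\frac14(g^2-3g+6)$
for a generic principally polarized abelian variety.
\end{theo}

\subsection{Proof of Theorem~\ref{T:any} (Arbitrary coverings)}
The components of \eqref{iota} are complex linear combinations of morphisms of rational Hodge structures.
So the kernel of \eqref{iota} is invariant under the Mumford--Tate group of $A$.
This group is reductive, and its commutant in $H^1(A,\C)$ is $\End A\otimes\C=\C$. Hence it acts irreducibly,
and a non-zero map \eqref{iota} is injective.

Theorem~\ref{T2} with $k=1$ now gives \eqref{AnyBound}; for $\mu(A)=0$ the inequality is obvious.
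It remains to substitute $\mu=3g-3$ and $\mu=\frac12g(g+1)$. $\qede$

\subsection{Example: exactness of the bounds}
A generic curve of genus $g$ is a covering of degree $\lceil g/2\rceil+1$.
Its Jacobian occurs in a non-trivial constituent of the permutation representation.
So the least possible $r$ is exactly $\lceil g/2\rceil$.

A generic abelian variety of dimension $5$ is the Prym variety of a double covering of a curve of genus $6$ \cite{beau}.
This curve is tetragonal, and the Prym variety occurs in a representation of dimension $4$.
A generic abelian variety of dimension $6$ occurs in the reflection representation of the Weyl group of type $\mathrm{E}_6$ \cite{adfio}.
In both cases \eqref{AnyBound} becomes an equality:
\begin{equation*}
15=10+8-3,\qquad 21=12+12-3.
\end{equation*}
For $g\geqslant7$ we need $r\geqslant9$. So the reflection representations of types $\mathrm{E}_7$ and $\mathrm{E}_8$
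cannot continue this series, even if one allows any number of branch points and passes to factors.

\section{Conclusions}
Theorems~\ref{T1} and \ref{T2} extend Riemann's count of parameters from the whole cohomology of a covering
to all of its factors. For $(n,s)$-curves the count is $2g+n-3$, by Theorem~\ref{T:ns}.
By Theorem~\ref{T:gen}, no reduction of abelian integrals lowers the number of sheets in the Weierstrass form of a generic curve.
Theorems~\ref{T:ab} and \ref{T:new} show that cyclic curves of all degrees reach no more moduli than hyperelliptic ones,
and do not reach generic $(n,s)$-curves with $n\geqslant3$, $s\geqslant5$. Theorem~\ref{T:any} treats all Galois groups.

For $n\geqslant 3$ the equality in \eqref{nsBound} is obtained from degenerate curves.
It remains open whether non-degenerate $(n,s)$-curves obey a bound linear in $g$ and independent of $n$.

\end{document}
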